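\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Cech}{\check{\mathcal C}}
\newcommand{\Rips}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\Mult}{\mathcal M}
\newcommand{\Sd}{\mathcal S}
\newcommand{\Deg}{\mathcal D}
\newcommand{\Pro}{d_{Pr}}
\newcommand{\GPr}{d_{GPr}}

\title[Stability of the subdivision bifiltrations]{A direct proof of the stability of the subdivision bifiltrations}
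\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multicover, subdivision-\v Cech and subdivision-Rips bifiltrations record the shape of a data set across all scales and densities. Blumberg and Lesnick proved that they are 1-Lipschitz with respect to the (Gromov--)Prohorov distance, and hence robust to outliers. For the subdivision bifiltrations, their proof depends on a multicover nerve theorem. We give a one-page proof that uses no nerve theorem, Dowker duality or fiber lemma. It exhibits the interleaving as inclusions between finite posets of pairs of nearby simplices, and its only topological input is that comparable order-preserving maps are homotopic. The proof treats the \v Cech and Rips cases together, in any ambient metric space. The same construction also gives the stability theorem for the degree bifiltrations.
\end{abstract}

\maketitle

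\section{Introduction}

\subsection{Density-Sensitive Bifiltrations and Their Stability}
A few outliers can destroy the features seen by the \v Cech or Rips filtration of a data set $X$. One remedy is to filter by a density threshold $k$ as well as by the scale $r$. We consider three constructions of this kind, which are defined in Section~\ref{sec:bifiltrations}.
\begin{itemize}
\item The \emph{multicover} bifiltration $\Mult(X)$ keeps the points of the ambient space that are near many data points.
\item Sheehy's \emph{subdivision} bifiltrations $\Sd\Cech(X)$ and $\Sd\Rips(X)$ \cite{Sheehy} keep the part of the barycentric subdivision spanned by the simplices with many vertices.
\item The \emph{degree} bifiltrations $\Deg\Cech(X)$ and $\Deg\Rips(X)$ \cite{LW,BL} keep the subcomplex spanned by the vertices with many neighbors.
\end{itemize}
Blumberg and Lesnick \cite{BL} made the robustness of these constructions precise. They compare bifiltrations by the interleaving distance $d_I$ and the homotopy interleaving distance $d_{HI}$. They compare data sets, viewed as measures, by the Prohorov distance $\Pro$ and the Gromov--Prohorov distance $\GPr$.

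\begin{notation}
Let $X$ be a non-empty finite metric space. We write $\mu_X$ for its uniform probability measure. When $X$ lies in a metric space $Z$, we write $\nu_X(A)=|A\cap X|/|X|$ for $A\subset Z$.
\end{notation}

Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.6]{BL}}]\label{thm:main}
Let $X$ and $Y$ be non-empty finite metric spaces. In \textup{(i)} and \textup{(ii)}, suppose that both are subspaces of a metric space $Z$. Then
\begin{enumerate}[(i)]
\item $d_I(\Mult(X),\Mult(Y))\leq \Pro(\nu_X,\nu_Y)$,
\item $d_{HI}(\Sd\Cech(X),\Sd\Cech(Y))\leq \Pro(\nu_X,\nu_Y)$,
\item $d_{HI}(\Sd\Rips(X),\Sd\Rips(Y))\leq \GPr(\mu_X,\mu_Y)$.
\end{enumerate}
\end{theorem}

In \cite{BL}, part (ii) has the further hypothesis that $Z$ is \emph{good}, meaning that non-empty finite intersections of open balls are contractible. We will not need it.

Part (i) is a quick consequence of the definitions, and the work lies in (ii) and (iii). Blumberg and Lesnick deduce (ii) from (i) by proving a 2-parameter version of the multicover nerve theorem of \cite{Sheehy,CGS}. That proof uses homotopy colimits, their homotopy invariance, the comparison between the homotopy colimit of an open cover and its union, and the theorem on homotopy final functors \cite[\S 4]{BL}. They then deduce (iii) from (ii) by a Kuratowski embedding.

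\subsection{Our Results}
We prove (ii) and (iii) together and directly, with none of these tools.

The idea is as follows. Suppose that $\delta>\Pro(\nu_X,\nu_Y)$, and thicken a simplex $A\subset X\cup Y$ to the set $A^+$ of all points of $X\cup Y$ at distance less than $\delta$ from it. This raises the scale of the simplex by at most $\delta$, and $\nu_Y(A^+)\geq \nu_X(A)-\delta$. So thickening is nearly an interleaving. The defect is that thickening twice returns a superset of $A$ rather than $A$ itself. Such a defect cannot be dismissed on general grounds, because an interleaving that commutes up to homotopy need not yield a homotopy interleaving with the same constant \cite[\S 3]{LS}.

We remove the defect by keeping both simplices. That is, we work with pairs $(A,B)$ such that $A\subset B^+$ and $B\subset A^+$. On pairs, the interleaving maps are inclusions. Passing to pairs does not change the homotopy type, because each $A$ has a largest partner, namely $A^+$. Proposition~\ref{prop:subdivision} carries this out.

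The same construction proves the second stability theorem of \cite{BL}, again without goodness. For $\delta>0$, let $\gamma^\delta(k,r)=(k-\delta,3r+\delta)$.

\begin{theorem}[{\cite[Theorem 1.7]{BL}}]\label{thm:degree}
Let $X$ and $Y$ be non-empty finite metric spaces.
\begin{enumerate}[(i)]
\item If both are subspaces of a metric space $Z$ and $\delta>\Pro(\nu_X,\nu_Y)$, then $\Deg\Cech(X)$ and $\Deg\Cech(Y)$ are $\gamma^\delta$-homotopy interleaved.
\item If $\delta>\GPr(\mu_X,\mu_Y)$, then $\Deg\Rips(X)$ and $\Deg\Rips(Y)$ are $\gamma^\delta$-homotopy interleaved.
\end{enumerate}
\end{theorem}

Our proof of this does not use Theorem~\ref{thm:main}, the persistent nerve theorem, or a triangle inequality for interleavings. For both theorems, the contribution is the proof rather than the statement. We bypass the multicover nerve theorem and do not reprove it.

\subsection{Other Related Work}
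The shortest other route to Theorem~\ref{thm:main} known to us goes through the work of Hellmer and Spali\'nski \cite{HS}. They prove a Dowker duality theorem that identifies the subdivision filtration of a Dowker complex with a filtration of the dual complex, and they prove a Prohorov stability theorem on the dual side. Together these give (ii) for closed balls in any Polish space, so we do not claim the removal of goodness as new. Part (iii) then follows by a Kuratowski embedding. Their duality theorem is, as they show, equivalent to a simplicial multicover nerve theorem. This route therefore has the same three stages as the original one: a comparison theorem, stability of a second model, and a reduction of Rips complexes to \v Cech complexes. Our proof replaces all three by one construction on subsets of $X\cup Y$.

Brun \cite{Brun} uses Dowker duality and the rectangle complex of \cite{BS} to prove Prohorov stability of a related bifiltration, with a weaker notion of interleaving. Lesnick and McCabe \cite{LM1} construct smaller models of subdivision bifiltrations by means of a functorial nerve theorem. De Silva's recent study of realizations of finite posets \cite{deSilva} is also connected with the multicover nerve theorem.

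Our argument has several antecedents. The closest is the proof of Gromov--Hausdorff stability of Rips filtrations in which both filtrations are pulled back to a correspondence. It is due to M\'emoli \cite{Memoli} and to Blumberg and Lesnick \cite{BLuniv}, and Jardine \cite{Jardine} recast it in terms of posets of simplices. That proof pairs nearby points, so it needs each point of either set to be near the other set. We pair nearby simplices of the union instead, which allows outliers. Thickening of subsets is treated as a shift for interleavings by de Silva, Munch and Stefanou \cite{dSMS}, and Lesnick and McCabe \cite[\S 3]{LM2} thicken Rips simplices in order to approximate $\Sd\Rips(X)$. Comparing poset maps by a zigzag of inequalities is a standard technique of Quillen \cite[\S 1]{Quillen}.

\subsection{Outline}
Section~\ref{sec:background} gives the definitions and three elementary lemmas. Section~\ref{sec:subdivision} proves Theorem~\ref{thm:main}, and Section~\ref{sec:degree} proves Theorem~\ref{thm:degree}. Appendix~\ref{sec:infinite} extends both proofs to unnormalized bifiltrations of possibly infinite data sets.

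\section{Background}\label{sec:background}
We follow the conventions of \cite{BL}, and we identify a simplicial complex with its geometric realization.

\subsection{Rips and \v Cech Complexes}
Let $Z$ be a metric space. Write $\Ball(z,t)$ for the open ball of radius $t\in(0,\infty]$ about $z$, and for $A\subset Z$ let $A^t=\bigcup_{z\in A}\Ball(z,t)$.

\begin{definition}
Let $X\subset Z$ and $r>0$. A non-empty finite set $A\subset X$ is a simplex of the \emph{\v Cech complex} $\Cech(X)_r$ if $A\subset\Ball(z,r)$ for some $z\in Z$. It is a simplex of the \emph{Rips complex} $\Rips(X)_r$ if all distances between its points are less than $2r$.
\end{definition}

From now on, $\K$ stands for either $\Cech$ or $\Rips$. In both cases $\K(X)_r$ grows with $r$, and if $X\subset W\subset Z$, then $\K(X)_r$ consists of the simplices of $\K(W)_r$ that lie in $X$.

\begin{lemma}\label{lem:scale}
Let $X,W\subset Z$ and $0<t<\infty$. If $A\in\K(X)_r$, then every non-empty finite subset of $W\cap A^t$ belongs to $\K(W)_{r+t}$.
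\end{lemma}

\begin{proof}
If $A\subset \Ball(z,r)$, then $A^t\subset\Ball(z,r+t)$. If distances in $A$ are less than $2r$, then distances in $A^t$ are less than $2r+2t$.
\end{proof}

\subsection{Nerves of Posets}
The \emph{nerve} $N(P)$ of a poset $P$, also called its order complex, is the simplicial complex of non-empty finite chains in $P$. An order-preserving map $f$ induces a simplicial map $N(f)$. We order sets by inclusion, and pairs of sets by inclusion in each coordinate.

\begin{lemma}[{\cite[\S 1.3]{Quillen}}]\label{lem:order}
If $f,g\colon P\to Q$ are order-preserving and $f(p)\leq g(p)$ for all $p\in P$, then $N(f)$ and $N(g)$ are homotopic.
\end{lemma}

\begin{proof}
The map $P\times\{0<1\}\to Q$ given by $(p,0)\mapsto f(p)$ and $(p,1)\mapsto g(p)$ is order-preserving, and $N(P\times\{0<1\})$ is the usual prism triangulation of $N(P)\times[0,1]$.
\end{proof}

\subsection{Bifiltrations from Data}\label{sec:bifiltrations}
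Order $\R\times(0,\infty)$ by declaring $(k,r)\leq(k',r')$ when $k\geq k'$ and $r\leq r'$. Let $J=(0,\infty)^{\op}\times(0,\infty)$ be the subposet where $k>0$. A \emph{bifiltration} is a functor $J\to\Top$ whose maps are inclusions.

\begin{definition}
Let $X\subset Z$ be non-empty and finite, and let $(k,r)\in J$.
\begin{enumerate}[(i)]
\item The \emph{multicover bifiltration} is given by
\[\Mult(X)_{(k,r)}=\{z\in Z\mid \nu_X(\Ball(z,r))\geq k\}.\]
\item The \emph{subdivision bifiltration} is given by
\[\Sd\K(X)_{(k,r)}=N\bigl(\{A\in\K(X)_r\mid \nu_X(A)\geq k\}\bigr).\]
Its simplices are thus the flags in $\K(X)_r$ whose least member has dimension at least $k|X|-1$.
\item The \emph{degree bifiltration} has as $\Deg\K(X)_{(k,r)}$ the full subcomplex of $\K(X)_r$ on the vertices with at least $k|X|-1$ neighbors in $\K(X)_r$.
\end{enumerate}
\end{definition}

\subsection{Distances on Metric Measure Spaces}

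\begin{definition}
For Borel measures $\mu$ and $\eta$ on $Z$, the \emph{Prohorov distance} is
\[\Pro(\mu,\eta)=\sup_{A\text{ closed}}\inf\{\delta>0\mid \mu(A)\leq\eta(A^\delta)+\delta,\ \eta(A)\leq\mu(A^\delta)+\delta\}.\]
For measures on two metric spaces, the \emph{Gromov--Prohorov distance} $\GPr$ is the infimum of the Prohorov distance between their pushforwards, taken over all isometric embeddings of the two spaces into a third.
\end{definition}

\begin{lemma}\label{lem:mass}
If $\delta>\Pro(\nu_X,\nu_Y)$, then for every $A\subset Z$,
\[\nu_Y(A^\delta)\geq\nu_X(A)-\delta\qquad\text{and}\qquad\nu_X(A^\delta)\geq\nu_Y(A)-\delta.\]
\end{lemma}

\begin{proof}
Apply the definition to the closure $\bar A$, noting that $\bar A^\delta=A^\delta$.
\end{proof}

\subsection{Interleavings and Homotopy Interleavings}
For $\delta>0$, let $\tau^\delta(k,r)=(k-\delta,r+\delta)$. Let $\gamma$ be one of the shifts $\tau^\delta$ or $\gamma^\delta$. It is order-preserving, and $a\leq\gamma a$ for all $a\in\R\times(0,\infty)$.

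\begin{definition}
Let $F,G\colon J\to\Top$ be functors.
\begin{enumerate}[(i)]
\item Order $J\times\{0,1\}$ by setting $(a,i)\leq(b,j)$ if either $i=j$ and $a\leq b$, or $i\neq j$ and $\gamma a\leq b$. A \emph{$\gamma$-interleaving} of $F$ and $G$ is a functor from this poset to $\Top$ that restricts to $F$ and $G$ on the two copies of $J$.
\item $F$ and $G$ are \emph{weakly equivalent} if they are joined by a finite zigzag of natural transformations whose components are weak homotopy equivalences.
\item $F$ and $G$ are \emph{$\gamma$-homotopy interleaved} if they are weakly equivalent, respectively, to two functors that admit a $\gamma$-interleaving.
\end{enumerate}
The distance $d_I(F,G)$ is the infimum of the $\delta$ for which $F$ and $G$ admit a $\tau^\delta$-interleaving. The distance $d_{HI}(F,G)$ is the infimum of the $\delta$ for which they are $\tau^\delta$-homotopy interleaved.
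\end{definition}

Suppose that $F$ and $G$ are bifiltrations by subspaces of one space, and that $F_a\subset G_{\gamma a}$ and $G_a\subset F_{\gamma a}$ whenever $a,\gamma a\in J$. Then the inclusion maps form a $\gamma$-interleaving, since $\gamma a\leq b\in J$ forces $\gamma a\in J$ and every diagram of inclusions commutes. All our interleavings have this form.

\section{Main Results}

\subsection{Stability of the Multicover and Subdivision Bifiltrations}\label{sec:subdivision}
For the multicover bifiltration we use the argument of \cite[Theorem 3.1]{BL}, which is already short.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $\delta>\Pro(\nu_X,\nu_Y)$. Since $\Ball(z,r)^\delta\subset\Ball(z,r+\delta)$, Lemma~\ref{lem:mass} gives $\nu_Y(\Ball(z,r+\delta))\geq\nu_X(\Ball(z,r))-\delta$. Hence $\Mult(X)_{(k,r)}\subset\Mult(Y)_{(k-\delta,r+\delta)}$ for $k>\delta$, and likewise with $X$ and $Y$ exchanged.
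\end{proof}

Parts (ii) and (iii) both come from the next statement.

\begin{proposition}\label{prop:subdivision}
Let $X$ and $Y$ be non-empty finite subsets of a metric space, let $\K\in\{\Cech,\Rips\}$, and let $\delta>\Pro(\nu_X,\nu_Y)$. Then $\Sd\K(X)$ and $\Sd\K(Y)$ are $\tau^\delta$-homotopy interleaved.
\end{proposition}

\begin{proof}
Write $\tau=\tau^\delta$ and $W=X\cup Y$, and for $A\subset W$ let $A^+=W\cap A^\delta$. For $a=(k,r)\in\R\times(0,\infty)$, define
\[P_a=\{A\in\K(W)_r\mid\nu_X(A)\geq k\},\qquad Q_a=\{B\in\K(W)_r\mid\nu_Y(B)\geq k\}.\]
These posets grow with $a$. Both measures are concentrated on $W$, so Lemmas~\ref{lem:scale} and~\ref{lem:mass} give
\begin{equation}\label{eq:thicken}
A\in P_a\ \Rightarrow\ A^+\in Q_{\tau a},\qquad B\in Q_a\ \Rightarrow\ B^+\in P_{\tau a}.
\end{equation}
For $a\in J$, define
\begin{align*}
F_a&=\{(A,B)\in P_a\times Q_{\tau a}\mid A\subset B^+,\ B\subset A^+\},\\
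G_a&=\{(A,B)\in P_{\tau a}\times Q_a\mid A\subset B^+,\ B\subset A^+\}.
\end{align*}
These subposets of $2^W\times 2^W$ also grow with $a$. When $a,\tau a\in J$, we have $F_a\subset G_{\tau a}$ because $P_a\subset P_{\tau\tau a}$, and $G_a\subset F_{\tau a}$ because $Q_a\subset Q_{\tau\tau a}$. So the bifiltrations $N(F)$ and $N(G)$ are $\tau$-interleaved by inclusions.

By symmetry, it remains to show that $N(F)$ is weakly equivalent to $\Sd\K(X)$. For $a=(k,r)\in J$, the complex $\Sd\K(X)_a$ is the nerve of $S_a=\{A\in P_a\mid A\subset X\}$. Consider the order-preserving maps
\begin{align*}
\pi\colon F_a&\to S_a, & \pi(A,B)&=A\cap X,\\
s\colon P_a&\to F_a, & s(A)&=(A,A^+).
\end{align*}
The first is well defined because $\nu_X(A\cap X)=\nu_X(A)\geq k>0$, which also shows that $A\cap X$ is non-empty. The second is well defined by \eqref{eq:thicken} and the inclusion $A\subset(A^+)^+$.

The composite $\pi s$ is the identity on $S_a$. For $(A,B)\in F_a$, we have
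\[(A,B)\ \leq\ (A,A^+)=s(A)\ \geq\ s(A\cap X)=s\pi(A,B).\]
Two applications of Lemma~\ref{lem:order} show that $N(s\pi)$ is homotopic to the identity. Hence $N(\pi)\colon N(F_a)\to\Sd\K(X)_a$ is a homotopy equivalence. The formula for $\pi$ does not involve $a$, so these equivalences are natural in $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii) and (iii)]
Part (ii) follows from Proposition~\ref{prop:subdivision} with $\K=\Cech$. For (iii), let $\delta>\GPr(\mu_X,\mu_Y)$. By the definition of $\GPr$, we may regard $X$ and $Y$ as subspaces of one metric space, with $\Pro(\nu_X,\nu_Y)<\delta$. Rips complexes do not depend on the ambient space, so the proposition with $\K=\Rips$ gives $d_{HI}(\Sd\Rips(X),\Sd\Rips(Y))\leq\delta$.
\end{proof}

\begin{remark}
Outliers need no separate treatment because both members of a pair are subsets of $X\cup Y$. A point of $A$ that is far from $Y$ stays in $A^+$, where it has $\nu_Y$-measure zero. Had we required $B\subset Y$, such a point would rule out $A\subset B^+$.
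\end{remark}

\subsection{Stability of the Degree Bifiltrations}\label{sec:degree}
Theorem~\ref{thm:degree} follows from the next proposition in the same way: take $\K=\Cech$ for (i), and for (ii) take $\K=\Rips$ in a common ambient space supplied by the definition of $\GPr$. We again use pairs, but the amount of thickening now depends on the scale.

\begin{proposition}\label{prop:degree}
Under the hypotheses of Proposition~\ref{prop:subdivision}, $\Deg\K(X)$ and $\Deg\K(Y)$ are $\gamma^\delta$-homotopy interleaved.
\end{proposition}

\begin{proof}
Write $\gamma=\gamma^\delta$, and let $a=(k,r)\in\R\times(0,\infty)$. If $k>0$, let $P_a$ be the poset of simplices of $\Deg\K(X)_a$. If $k\leq 0$, let it be the poset of all non-empty subsets of $X$. Define $Q_a$ from $Y$ in the same way. Put $t(a)=2r+\delta$ if $k>\delta$, and $t(a)=\infty$ otherwise. Then $P_a$, $Q_a$ and $t(a)$ all grow with $a$. For $a\in J$, let
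\begin{align*}
F_a&=\{(A,B)\in P_a\times Q_{\gamma a}\mid A\subset B^{t(a)},\ B\subset A^{t(a)}\},\\
G_a&=\{(A,B)\in P_{\gamma a}\times Q_a\mid A\subset B^{t(a)},\ B\subset A^{t(a)}\}.
\end{align*}
These posets grow with $a$, and $F_a\subset G_{\gamma a}$ and $G_a\subset F_{\gamma a}$ when $a,\gamma a\in J$. So $N(F)$ and $N(G)$ are $\gamma$-interleaved.

Fix $a=(k,r)\in J$, and for $A\in P_a$ let $A^*=Y\cap A^{t(a)}$. We claim that $(A,A^*)\in F_a$. If $k\leq\delta$, then $A^*=Y$ and the claim is immediate. Suppose that $k>\delta$, and let $x\in A$. The vertex $x$ and its neighbors in $\K(X)_r$ lie in $\Ball(x,2r)$, so $\nu_X(\Ball(x,2r))\geq k$. By Lemma~\ref{lem:mass},
\[\nu_Y(\Ball(x,2r+\delta))\geq k-\delta>0.\]
The points of $Y$ in this ball belong to $A^*$. Since $x\in A$ was arbitrary, we get $A\subset (A^*)^{t(a)}$ and $|A^*|\geq(k-\delta)|Y|$. By Lemma~\ref{lem:scale}, $A^*$ is a simplex of $\K(Y)_{3r+\delta}$, so each of its vertices has at least $|A^*|-1$ neighbors there. Hence $A^*\in Q_{\gamma a}$, which proves the claim.

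The projection $F_a\to P_a$ thus has the order-preserving section $A\mapsto(A,A^*)$, and $(A,B)\leq(A,A^*)$ for all $(A,B)\in F_a$. By Lemma~\ref{lem:order}, the projection induces a homotopy equivalence from $N(F_a)$ to $N(P_a)$, which is the barycentric subdivision of $\Deg\K(X)_a$. Both the projection and the standard homeomorphism $N(P_a)\cong\Deg\K(X)_a$ are natural in $a$. So $N(F)$ is weakly equivalent to $\Deg\K(X)$, and by symmetry $N(G)$ is weakly equivalent to $\Deg\K(Y)$.
\end{proof}

\appendix

\section{Infinite Data Sets}\label{sec:infinite}
Blumberg and Lesnick observe that their theorems have unnormalized versions, in which $X$ and $Y$ need not be finite \cite[Remark 3.2]{BL}. Here $\nu_X$ and $\mu_X$ become counting measures, and the threshold $k|X|$ becomes $k$. Our proofs cover these versions after one more step.

Lemma~\ref{lem:mass} and the proof of Theorem~\ref{thm:main}\,(i) are unchanged. In the two propositions, a thickened simplex may now be infinite. So call a non-empty set a \emph{generalized simplex} of a complex if all its non-empty finite subsets are simplices. Lemma~\ref{lem:scale} holds when $A$ is a generalized simplex, since each finite subset of $A^t$ lies in the thickening of a finite subset of $A$. The constructions of Propositions~\ref{prop:subdivision} and~\ref{prop:degree} therefore apply with generalized simplices in place of simplices.

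It remains to check that this replacement does not change the bifiltrations up to weak equivalence. Fix $(k,r)\in J$. Let $S$ be either the poset of simplices of $\K(X)_r$ with at least $k$ points, or the poset of simplices of $\Deg\K(X)_{(k,r)}$. Let $\hat S$ be the corresponding poset of generalized simplices, so that $S$ consists of the finite members of $\hat S$.

By compactness, any map $(D^n,\partial D^n)\to(N(\hat S),N(S))$ with $n\geq 0$ has image in $N(C)$ for some finite $C\subset\hat S$. Choose a finite set $X_0\subset X$ that contains each finite member of $C$ and at least $k$ points of each infinite member. Then $A\mapsto A\cap X_0$ is an order-preserving map $C\to S$ that lies below the inclusion $C\to\hat S$ and fixes $C\cap S$. The prism homotopy of Lemma~\ref{lem:order} is then stationary on $N(C\cap S)$, so it deforms the given map into $N(S)$ relative to $\partial D^n$. Hence the inclusion $N(S)\to N(\hat S)$, which is natural in $(k,r)$, is a weak homotopy equivalence.

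\end{document}
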